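\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\Sg}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\escpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\II}{II}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Isoperimetric regions in convex bodies of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
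We study the relative isoperimetric problem in an unbounded convex body of
revolution. In $\rr^3$, the spherical caps orthogonal to the boundary along
the parallels solve the problem for \emph{every} volume if and only if the
curvature of the meridians nowhere exceeds the other principal curvature.
This settles the problem in solid paraboloids and hyperboloids of revolution.
The proof rests on a sharp comparison that needs no symmetry: the
isoperimetric profile of a convex body in $\rr^3$ is at least that of any ball
rolling freely inside it. In every dimension, if the asymptotic cone is
non-degenerate, the same curvature condition near infinity is necessary and
sufficient for all large caps to be solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\rr^{n+1}$, $n\ge 2$, be a \emph{convex body}, by which we mean a
closed convex set, bounded or not, with interior points. The relative
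perimeter $P_C(E)$ of $E\subset C$ counts only the part of the boundary of $E$
inside the interior of $C$. Its infimum over the sets of volume $v$ is the
\emph{isoperimetric profile} $I_C(v)$, and the sets attaining it are the
\emph{isoperimetric regions}. Our aim is to determine these regions when
\[
C=\{(y,t)\in\rr^n\times\rr: t\ge f(|y|)\}
\]
is an unbounded convex body of revolution.

Such a body has an obvious family of candidates. Along the parallel of radius
$x$, the boundary of $C$ is met orthogonally by a spherical cap $\Sg_x$, which
cuts off a bounded region $E_x$. Ritor\'e and Vernadakis
\cite[Thm.~5.5]{rv} showed that isoperimetric regions of large volume are of
this kind when $C$ is \emph{conically bounded}, that is, when the graph of $f$
has an oblique asymptote. Their argument is perturbative and gives no value
for the threshold volume. It also uses that $xf''(x)\to 0$ as $x\to\infty$.
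This does not follow from the existence of an asymptote, and we regard it as a
hypothesis of their theorem; see Example~\ref{ex:counter}. We shall see that
what decides the matter is the inequality
\begin{equation}
\label{eq:cond}
x\,f''(x)\le f'(x)\,\big(1+f'(x)^2\big).
\end{equation}
It says that the curvature of the meridian is at most the principal curvature
in the directions of the parallel.

Isoperimetric regions of all volumes are known in few convex bodies. Among
them are balls, by Burago and Maz'ya \cite{bm} and Bokowski and Sperner
\cite{bs}, and cones, by Lions and Pacella \cite{lp}; see \cite[Ch.~9]{rit}
for an account. Small volumes were studied by Fall \cite{fall}, and large
volumes in cylindrically bounded bodies by Ritor\'e and Vernadakis
\cite{rvcyl}. For bodies with non-degenerate asymptotic cone, Leonardi,
Ritor\'e and Vernadakis \cite{lrv} proved existence for large volumes and
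convergence after rescaling. In manifolds with non-negative Ricci curvature,
Euclidean volume growth and quadratic curvature decay, Antonelli, Pozzetta and
Semola \cite{aps} obtained uniqueness for most large volumes. The intrinsic
problem on the \emph{surface} of a paraboloid was solved by Benjamini and Cao
\cite{bc}, see also \cite{mhh}, but we know of no earlier solution in the
solid paraboloid. Recently Xia and Zheng \cite{xz} compared the normalized
profile of a $3$-manifold with that of a ball under a \emph{lower} bound on
the curvature of the boundary. The comparison we need is for the profile
without normalization, under an \emph{upper} bound.

The paper has four more sections. Section~\ref{sec:prelim} collects the known
results that we use and some identities for spherical caps in a ball.

Section~\ref{sec:rolling} deals with convex bodies $C\subset\rr^3$, with no
symmetry, in which a ball $B$ rolls freely. Its main result,
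Theorem~\ref{thm:rolling}, is the sharp inequality $I_C\ge I_B$, together with
its equality case. We examine an isoperimetric region in an inner parallel
body of $C$ at which the inequality fails the most. If the region covers more
of the boundary than its model in the ball does, a version of the
symmetrization argument of \cite{bm,bs} gives a contradiction. If it covers
less, the contradiction comes from a Willmore type inequality of Volkmann
\cite{volk}.

In Section~\ref{sec:revolution} we apply this comparison to the balls
inscribed in a body of revolution. We prove in Theorem~\ref{thm:all} that, in
$\rr^3$, all the regions $E_x$ are isoperimetric if and only if
\eqref{eq:cond} holds everywhere. In that case every isoperimetric region, of
any volume, is bounded by a spherical cap, and the $E_x$ are the only ones if
\eqref{eq:cond} is strict. No assumption is made on the asymptotic cone.
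Paraboloids and hyperboloids are covered by Corollary~\ref{cor:quadrics}.

In Section~\ref{sec:large} the dimension is arbitrary and the asymptotic cone
is non-degenerate. Theorem~\ref{thm:large} gives the same conclusions for
large volumes, under the necessary and sufficient condition that
\eqref{eq:cond} holds for large $x$. This contains the theorem of \cite{rv},
and requires neither conical boundedness nor the decay of $xf''$. We do not
know whether the results for all volumes extend to $n\ge 3$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Convex sets}
We write $B_s$ for the closed ball of radius $s$ centered at the origin, and
$\nu$ for the outer unit normal of a convex body. A ball of radius $R$
\emph{rolls freely} in $C$ if $C=D+B_R$ for some closed convex set $D$. When
$\ptl C$ is of class $C^2$, this means that its principal curvatures are at
most $1/R$; see \cite[\S~3.2]{sch}.

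Given a compact convex set $D\subset\rr^3$ and $s>0$, we put
\[
d=\dist(\cdot,D),\qquad C_s=D+B_s=\{d\le s\},\qquad M_s=\ptl C_s.
\]
Outside $D$ the function $d$ is locally $C^{1,1}$, with $|\nabla d|=1$ and
$0\le\Delta d\le 2/d$ almost everywhere. If $p\in M_s$, the ball of radius $s$
and center $p-s\nu(p)$ is contained in $C_s$. No point of $M_s$ is interior to
it, and so
\begin{equation}
\label{eq:roll}
\escpr{p-y,\nu(p)}\le\frac{|p-y|^2}{2s},\qquad p,y\in M_s,
\end{equation}
with equality exactly when $y$ lies on the boundary of that ball.

\subsection{Sets of finite perimeter and isoperimetric regions}
For sets of finite perimeter and functions of bounded variation we follow
\cite{afp,maggi}. Sets are identified up to measure zero. We denote by $|E|$
the volume, by $P(E;A)$ the perimeter in $A$, and by $N$ the outer unit normal
on the reduced boundary $\ptl^*E$. Thus $P_C(E)=P(E;\intt C)$. The mean
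curvature $H$ is the sum of the principal curvatures, positive on the boundary
of a ball.

If $C$ is bounded, isoperimetric regions exist for all volumes, and $I_C$ is
concave and symmetric about $|C|/2$; see \cite{sz} and \cite[\S~6]{mil}. Hence
\begin{equation}
\label{eq:monot}
I_C(w)\le I_C(v)\qquad\text{whenever } 0\le w\le\min\{v,|C|-v\}.
\end{equation}

\begin{lemma}[{\cite[Thms.~1.2 and 1.10, Cor.~1.4]{dpm}}]
\label{lem:reg}
Let $E$ be an isoperimetric region in a bounded convex body $C\subset\rr^3$
with $C^{1,1}$ boundary. Then the closure $\Sg$ of $\ptl^*E\cap\intt C$ is a
compact $C^{1,1/2}$ surface with $($possibly empty$)$ boundary
$\Ga=\Sg\cap\ptl C$, and it meets $\ptl C$ orthogonally. In $\intt C$ it is
smooth and has constant mean curvature $H$.
\end{lemma}

In this situation, if $\varphi$ is differentiable and $I_C-\varphi$ has a
local minimum at $|E|$, then $H=\varphi'(|E|)$. This follows by deforming $E$
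near an interior point of $\Sg$.

\begin{lemma}[{\cite[Chs.~3, 5 and 6]{lrv}}]
\label{lem:lrv}
Let $C$ be an unbounded convex body such that
$\inf_{p\in C}|C\cap(p+B_r)|>0$ for some $r>0$. Then $I_C$ is concave and the
isoperimetric regions in $C$ are bounded. If the asymptotic cone $C_\infty$ is
non-degenerate and contains no line, then moreover
$I_C(v)\ge I_{C_\infty}(v)=c\,v^{n/(n+1)}$ with $c>0$, and isoperimetric
regions exist for all large volumes. Rescaled to unit volume, they converge in
$L^1$, as the volume tends to infinity, to the intersection of $C_\infty$ with
a ball centered at its vertex.
\end{lemma}

\subsection{Spherical caps in a ball}
A \emph{lens} of a ball $B$ is either of the two parts into which $B$ is cut
by a sphere or hyperplane orthogonal to $\ptl B$. Its boundary consists of an
\emph{outer cap}, contained in $\ptl B$, and an \emph{inner cap}. In every
dimension, the isoperimetric regions in $B$ are exactly its lenses
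\cite{bm,bs}, \cite[Thm.~9.26]{rit}. We abbreviate $I_s=I_{B_s}$. This
function is smooth on $(0,|B_s|)$, with positive derivative on $(0,|B_s|/2)$.

In $\rr^3$ we also need caps with arbitrary contact angle. Take a cap
$W\subset\ptl B_s$ of angular radius $\theta\in(0,\pi)$, whose boundary circle
has radius $x=s\sin\theta$. For $\alpha\in(-\theta,\pi-\theta)$, let $S$ be
the spherical cap or disc that spans this circle and makes the angle $\alpha$
with its plane, where $\alpha>0$ if $S$ and $W$ lie on opposite sides. The
heights of $W$ and $S$ are $k=x\tan(\theta/2)$ and $h=x\tan(\alpha/2)$. Put
$G(x,h)=\pi h(3x^2+h^2)/6$. The area $a$ of $W$, the volume $v$ enclosed by
$W\cup S$, and the area $U$ and mean curvature $H$ of $S$ are
\[
a=2\pi sk,\quad v=G(x,k)+G(x,h),\quad U=\pi(x^2+h^2),\quad
H=\frac{2\sin\alpha}{x}=\frac{4h}{x^2+h^2}.
\]
Since $x^2=k(2s-k)$ and $\ptl G/\ptl h=U/2>0$, these formulas define
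$U=U(s,a,v)$ as a smooth function on the set $0<a\le 4\pi s^2$, $0<v<|B_s|$.
It satisfies $U\le 4\pi s^2$. The contact angle is
$\gamma=\theta+\alpha\in(0,\pi)$. At $a=4\pi s^2$ we have, by continuity,
$\gamma=0$ and $H=4/h<0$. The length of $\ptl W$ is
\[
J_s(a)=\big(4\pi a-a^2/s^2\big)^{1/2},
\]
and we put $J_s(a)=0$ for $a>4\pi s^2$.

\begin{lemma}
\label{lem:hj}
The partial derivatives of $U$ satisfy
\begin{equation}
\label{eq:hj}
U_v=H,\qquad U_a=\cos\gamma,\qquad
U_s+Ha+\frac{2a}{s}\cos\gamma=J_s(a)\sin\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Direct differentiation gives $dU=H\,dG(x,h)+2\pi x\cos\alpha\,dx$. In the
variables $(s,\theta)$ we have
\begin{gather*}
dx=\sin\theta\,ds+s\cos\theta\,d\theta,\qquad
da=\frac{2a}{s}\,ds+2\pi xs\,d\theta,\\
dG(x,k)=(a-\pi x^2\cos\theta)\,ds+\pi x^3\,d\theta.
\end{gather*}
Substituting $dG(x,h)=dv-dG(x,k)$ and $xH=2\sin\alpha$, we get
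\[
dU=H\,dv+(2\pi x\sin\gamma-Ha)\,ds+2\pi xs\cos\gamma\,d\theta.
\]
It remains to replace $2\pi xs\,d\theta$ by $da-(2a/s)\,ds$.
\end{proof}

Lenses correspond to $\gamma=\pi/2$. Let $a_0(s,v)$, $H_0(s,v)$ and
$\ell_0(s,v)$ be the values of $a$, $H$ and $J_s(a)$ for the lens of volume
$v$. Then $I_s(v)=U(s,a_0,v)\le\pi s^2$, and $H_0\ge 0$ if $v\le|B_s|/2$. The
function $a_0$ is increasing in $v$, and extends continuously by $a_0(s,0)=0$
and $a_0(s,|B_s|)=4\pi s^2$. For fixed $a$, the volume increases with
$\gamma$. Hence $\gamma<\pi/2$ exactly when $a>a_0(s,v)$, and \eqref{eq:hj}
gives
\begin{equation}
\label{eq:UI}
I_s(v)<U(s,a,v)\le I_s(v)+a-a_0(s,v)\qquad\text{if } a>a_0(s,v).
\end{equation}
For a lens, $H_0^2I_s/4=2\pi(1-\cos\alpha)$ and $\ell_0=2\pi s\cos\alpha$.
Together with \eqref{eq:hj}, this yields
\begin{equation}
\label{eq:lens}
\frac{\ptl I_s}{\ptl v}=H_0,\qquad
\frac{\ptl I_s}{\ptl s}=\ell_0-H_0a_0,\qquad
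\frac{H_0^2}{4}\,I_s(v)+\frac{\ell_0}{s}=2\pi.
\end{equation}

\section{Convex bodies in which a ball rolls freely}
\label{sec:rolling}

This section is devoted to Theorem~\ref{thm:rolling}. Until its statement,
$D\subset\rr^3$ is a fixed compact convex set. We begin with the surfaces
$M_s$. The next lemma is a variant of the Bol--Fiala inequality, proved by the
method of Kleiner \cite{kl}; compare \cite{mhh}.

\begin{lemma}
\label{lem:surface}
Every subset of $M_s$ of area $a$ has perimeter in $M_s$ at least $J_s(a)$.
\end{lemma}

\begin{proof}
Approximate $D$ in Hausdorff distance by smooth bodies of positive curvature.
The radial projections between the corresponding surfaces $M_s$ have
bilipschitz constants tending to $1$. So we may assume that $M_s$ is smooth,
with principal curvatures in $(0,1/s]$. Its area $A$ is at least $4\pi s^2$.

The isoperimetric profile $j$ of $M_s$ is concave and symmetric about $A/2$
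\cite{bp}. Where $j$ is differentiable, an isoperimetric region of area $a$ is
bounded by closed curves of geodesic curvature $j'(a)$. Their curvature in
$\rr^3$ is at most $(j'^2+s^{-2})^{1/2}$, so Fenchel's theorem gives
$j^2(j'^2+s^{-2})\ge 4\pi^2$. Since $j'\ge 0$ on $(0,A/2)$, the function
$(4\pi^2s^2-j^2)^{1/2}$ has derivative at most $-1/s$ there, as long as
$j<2\pi s$. Integrating from $j(0)=0$ we find $j\ge J_s$ on $[0,2\pi s^2]$.
If $2\pi s^2\le a\le 4\pi s^2$, then $4\pi s^2-a\le\min\{a,A-a\}$, and so
$j(a)\ge j(4\pi s^2-a)\ge J_s(4\pi s^2-a)=J_s(a)$.
\end{proof}

The inequality in the next lemma goes back to Volkmann \cite{volk}, and comes
from Simon's monotonicity identity. We include a proof because we need its
equality case in $C_s$.

\begin{lemma}
\label{lem:willmore}
Let $\Sg\subset C_s$ be a non-empty surface with the properties listed in
Lemma~\ref{lem:reg}. Then
\begin{equation}
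\label{eq:willmore}
\frac{H^2}{4}\,\hh^2(\Sg)+\frac{\hh^1(\Ga)}{s}\ge 2\pi.
\end{equation}
If equality holds, $\Sg$ is the inner cap of a lens of a ball of radius $s$
contained in $C_s$.
\end{lemma}

\begin{proof}
If $\Ga=\emptyset$, the left side is at least $4\pi$ by Willmore's inequality.
Otherwise take $y\in\Ga$ and $X(p)=(p-y)/|p-y|^2$, so that
$\divv_\Sg X=2\escpr{X,N}^2$. The outer conormal of $\Sg$ along $\Ga$ is
$\nu$. We apply the divergence theorem on $\Sg$ minus a small ball centered at
$y$. The flux through the small half-circle tends to $-\pi$, and we obtain
\[
\pi+2\int_\Sg\Big(\escpr{X,N}-\frac H4\Big)^2d\hh^2
=\frac{H^2}{8}\,\hh^2(\Sg)+\int_\Ga\escpr{X,\nu}\,d\hh^1.
\]
By \eqref{eq:roll} we have $\escpr{X,\nu}\le 1/(2s)$ on $\Ga$, and
\eqref{eq:willmore} follows.

Assume that equality holds. Then $\Ga\neq\emptyset$, and for every $y\in\Ga$
we have $\escpr{X,\nu}=1/(2s)$ on $\Ga\setminus\{y\}$ and $\escpr{X,N}=H/4$ on
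$\Sg\setminus\{y\}$. Fix $p_0\in\Ga$ and let $B'\subset C_s$ be the ball of
radius $s$ tangent to $M_s$ at $p_0$. The first equality says that
$\Ga\subset\ptl B'$. The second says that $\Ga\subset S_p$ for all $p\in\Sg$,
where $S_p$ is the oriented sphere or plane of mean curvature $H$ through $p$
with normal $N(p)$.

As $S_{p_0}$ is orthogonal to $\ptl B'$, the closed curve $\Ga$ is the circle
$S_{p_0}\cap\ptl B'$. At most two oriented spheres or planes of mean curvature
$H$ contain this circle, so $S_p$ is constant on each component of $\Sg$. A
component without boundary would be a whole sphere containing $\Ga$, which is
impossible. Hence $\Sg$ is a connected piece of $S_{p_0}$ bounded by $\Ga$.
It enters $B'$ at $p_0$, and so $\Sg=S_{p_0}\cap B'$.
\end{proof}

We now slice a set $E\subset C_r$ of finite perimeter by the surfaces $M_s$.
For $0<s\le r$ let
\[
P(s)=P(E;\intt C_s),\qquad v(s)=|E\cap C_s|,\qquad a(s)=\hh^2(E\cap M_s),
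\]
so that $v'=a$ almost everywhere. Let $Q$ be the measure on $(0,r)$ obtained
by pushing forward $-\escpr{\nabla d,N}\,\hh^2|_{\ptl^*E}$ by $d$. The
divergence theorem for the fields $\phi(d)\nabla d$, with
$\phi\in C_c^\infty(0,r)$, gives
\[
Da=Q+b\,ds,\qquad 0\le b(s)=\int_{E\cap M_s}\Delta d\,d\hh^2\le\frac{2a(s)}s.
\]
Thus $a$ has bounded variation away from $0$. From now on $a$ stands for the
representative that is left-continuous on $(0,r]$. The function $P$ is also
left-continuous, and $|Q|\le DP$. Hence the singular parts satisfy
\begin{equation}
\label{eq:sing}
|D^{\mathrm{sing}}a|\le D^{\mathrm{sing}}P.
\end{equation}

By the coarea formula on $\ptl^*E$, the push-forward of
$(1-\escpr{\nabla d,N}^2)^{1/2}\,\hh^2|_{\ptl^*E}$ is $\ell(s)\,ds$, where
$\ell(s)$ is the perimeter of $E\cap M_s$ in $M_s$. So the Schwarz inequality
gives $DP\ge\sin\gamma\,\ell\,ds+\cos\gamma\,Q$ for each constant $\gamma$.
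Taking densities and using Lemma~\ref{lem:surface}, we get for almost every
$s$
\begin{equation}
\label{eq:slice}
P'\ge J_s(a)\sin\gamma+\Big(a'-\frac{2a}{s}\Big)\cos\gamma
\qquad\text{for all }\gamma\in[0,\pi/2].
\end{equation}
The restriction $\cos\gamma\ge 0$ is needed because $b$ may be smaller than
$2a/s$. It is the reason why two separate arguments are required below.

To measure the failure of the comparison, we define $m(0)=0$ and
\[
m(s)=\inf\big\{I_{C_s}(v)-I_s(v):0\le v\le|B_s|\big\}.
\]
Clearly $-\pi s^2\le m(s)\le 0$. By compactness and lower semicontinuity of
the perimeter, the infimum is attained and $m$ is lower semicontinuous.

\begin{lemma}
\label{lem:wet}
Let $E\subset C_r$ have finite perimeter, with $0<|E|<|B_r|$ and
$a(r)>a_0(r,|E|)$. Then there is $\sigma\in[0,r)$ such that
\[
P_{C_r}(E)-I_r(|E|)>m(\sigma).
\]
\end{lemma}

\begin{proof}
Let $(\sigma,r]$ be the largest interval of this form in $(0,r]$ on which
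$v(s)<|B_s|$ and $a(s)>a_0(s,v(s))$. By left-continuity $\sigma<r$, and
$v>0$ on $(\sigma,r]$. For the same reason, if $\sigma>0$ then either
$v(\sigma)=|B_\sigma|$, or $v(\sigma)<|B_\sigma|$ and
$a(\sigma)\le a_0(\sigma,v(\sigma))$. On $(\sigma,r]$ we consider
\[
\bar a(s)=\min\{a(s),4\pi s^2\},\qquad
\Psi(s)=P(s)-U(s,\bar a(s),v(s)).
\]
The function $\Psi$ is left-continuous and locally of bounded variation. We
claim that it is non-decreasing.

Since $|U_a|\le 1$, the chain rule \cite[Thm.~3.96]{afp} and \eqref{eq:sing}
show that the singular part of $D\Psi$ is non-negative. Let $\gamma$ and $H$
be the angle and the mean curvature associated with $(s,\bar a(s),v(s))$. As
$\bar a>a_0$, we have $\gamma\in[0,\pi/2)$. At almost every point where
$a<4\pi s^2$, \eqref{eq:hj} and \eqref{eq:slice} give
\[
\Psi'=P'-J_s(a)\sin\gamma-\Big(a'-\frac{2a}{s}\Big)\cos\gamma\ge 0.
\]
At almost every point where $a\ge 4\pi s^2$ we have $\bar a'=2\bar a/s$,
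$\gamma=0$ and $H<0$. There \eqref{eq:hj} gives $\Psi'=P'+H(\bar a-a)\ge 0$.
The claim follows.

By \eqref{eq:UI} we have $\Psi(r)<P_{C_r}(E)-I_r(|E|)$, so it is enough to
check that $\Psi(\sigma^+)\ge m(\sigma)$. If $\sigma=0$, this follows from
$U\le 4\pi s^2$. If $\sigma>0$, we use \eqref{eq:UI} again:
\[
\Psi(s)\ge P(s)-I_s(v(s))-\big[\bar a(s)-a_0(s,v(s))\big].
\]
Let $s\downarrow\sigma$. If $v(\sigma)=|B_\sigma|$, the bracket tends to $0$.
Otherwise its limit is at most $a(\sigma^+)-a(\sigma)$, which is at most
$P(\sigma^+)-P(\sigma)$ by \eqref{eq:sing}. In both cases
\[
\Psi(\sigma^+)\ge P(\sigma)-I_\sigma(v(\sigma))
\ge I_{C_\sigma}(v(\sigma))-I_\sigma(v(\sigma))\ge m(\sigma).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:dry}
Let $E$ be an isoperimetric region in $C_r$ of volume $v\in(0,|B_r|/2]$.
Assume that $P_{C_r}(E)\le I_r(v)$, that its boundary has mean curvature
$H=H_0(r,v)$, and that $a(r)\le a_0(r,v)$. Then the function
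\[
\Phi(s)=P(s)-I_s(v(s))
\]
has a left derivative $\Phi'_-(r)\ge 0$. If $\Phi'_-(r)=0$, then $E$ is a lens
of a ball of radius $r$ contained in $C_r$.
\end{lemma}

\begin{proof}
Let $\Sg$ and $\Ga$ be as in Lemma~\ref{lem:reg}. Since $\Sg$ is $C^1$ up to
the boundary and orthogonal to $M_r$, the left derivative of $P$ at $r$ is
$\hh^1(\Ga)$. That of $v(s)$ is $a(r)$. By \eqref{eq:lens},
\[
\Phi'_-(r)=\big(\hh^1(\Ga)-\ell_0\big)+H\,\big(a_0-a(r)\big).
\]
The second term is non-negative. So is the first, because
Lemma~\ref{lem:willmore} and \eqref{eq:lens} give
\[
\frac{\hh^1(\Ga)}{r}\ge 2\pi-\frac{H^2}{4}P_{C_r}(E)
\ge 2\pi-\frac{H^2}{4}I_r(v)=\frac{\ell_0}{r}.
\]
If $\Phi'_-(r)=0$, equality holds in \eqref{eq:willmore}. Then $\Sg$ divides a
ball $B'\subset C_r$ of radius $r$ into two lenses, and $E$ contains the one
with outer normal $N$. This lens has mean curvature $H_0(r,v)$, hence volume
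$v$, and so it coincides with $E$.
\end{proof}

We can now prove the comparison.

\begin{theorem}
\label{thm:rolling}
Let $C\subset\rr^3$ be a convex body, bounded or not, in which a ball of
radius $R$ rolls freely. If $E\subset C$ has finite volume $|E|\le|C|/2$, then
\begin{equation}
\label{eq:main}
P_C(E)\ge I_{B_R}\big(\min\{|E|,|B_R|/2\}\big).
\end{equation}
If equality holds and $0<|E|\le|B_R|/2$, then $E$ is a lens of a ball of
radius $R$ contained in $C$, and its outer cap lies in $\ptl C$.
\end{theorem}

\begin{proof}
Write $C=D+B_R$, and assume first that $D$ is compact. We claim that
$m\equiv 0$ on $[0,R]$. If not, the lower semicontinuous function $m(s)/s$,
which tends to $0$ with $s$, attains a negative minimum at some $r\in(0,R]$.
Then
\begin{equation}
\label{eq:worst}
m(s)\ge\frac sr\,m(r)>m(r)\qquad\text{for }0\le s<r.
\end{equation}
Choose $v$ with $I_{C_r}(v)-I_r(v)=m(r)$. Necessarily $0<v<|B_r|$. If
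$v>|B_r|/2$, replacing $v$ by $|B_r|-v$ preserves $I_r(v)$ and, by
\eqref{eq:monot}, does not increase $I_{C_r}(v)$. So we may assume that
$v\le|B_r|/2$. Let $E$ be an isoperimetric region of volume $v$ in $C_r$. As
$I_{C_r}-I_r$ has an interior minimum at $v$, the mean curvature of its
boundary is $H_0(r,v)$.

If $a(r)>a_0(r,v)$, Lemma~\ref{lem:wet} gives $m(r)>m(\sigma)$ for some
$\sigma<r$, contradicting \eqref{eq:worst}. If $a(r)\le a_0(r,v)$,
Lemma~\ref{lem:dry} gives $\Phi'_-(r)\ge 0$. But $\Phi(r)=m(r)$, while
$\Phi(s)\ge m(s)\ge s\,m(r)/r$ for $s<r$ close to $r$. Hence
$\Phi'_-(r)\le m(r)/r<0$, again a contradiction. The claim is proved, and
\eqref{eq:main} follows from it and \eqref{eq:monot}.

Suppose that equality holds, with $0<v=|E|\le|B_R|/2$. Then $E$ is
isoperimetric and $v$ minimizes $I_C-I_R$, so that $H=H_0(R,v)$. Since
$m\equiv 0$, Lemma~\ref{lem:wet} shows that $a(R)\le a_0(R,v)$. Moreover
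$\Phi(s)\ge 0=\Phi(R)$ for $s$ close to $R$, so that $\Phi'_-(R)\le 0$. By
Lemma~\ref{lem:dry}, $E$ is a lens. Its inner cap accounts for all of
$P_C(E)$, and so its outer cap lies in $\ptl C$.

If $D$ is unbounded, we consider the bodies $K_i=(D\cap B_i)+B_R\subset C$,
which agree with $C$ inside $B_{i-R}$. We have
$P_C(E)\ge P_{K_i}(E\cap K_i)$, and $|E|\le|K_i|/2$ for large $i$. So
\eqref{eq:main} follows from the compact case by letting $i\to\infty$. If
equality holds, $E$ is isoperimetric. Every point of $C$ lies in a ball of
radius $R$ contained in $C$, so $E$ is bounded by Lemma~\ref{lem:lrv}. Hence
$E$ gives equality in $K_i$ for large $i$, and the compact case applies.
\end{proof}

\section{Convex bodies of revolution}
\label{sec:revolution}

In this section we relate \eqref{eq:cond} to the balls inscribed in a body of
revolution, and solve the isoperimetric problem in $\rr^3$. The three lemmas
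hold for every $n\ge 2$.

Let $0<b\le\infty$, and let $f:(-b,b)\to[0,\infty)$ be smooth, even and
convex, with $f(0)=0$ and $f(x)\to\infty$ as $x\to b$. We consider
\[
C=\{(y,t)\in\rr^n\times\rr:|y|<b,\ t\ge f(|y|)\}.
\]
Let $x>0$ be such that $f'(x)>0$, and put $\theta(x)=\arctan f'(x)$. Along the
parallel $\Ga_x=\{|y|=x,\ t=f(x)\}$, the principal curvatures of $\ptl C$ in
the directions of the meridian and of the parallel are
\[
\kappa_1=\frac{f''}{(1+f'^2)^{3/2}},\qquad
\kappa_2=\frac{f'}{x\,(1+f'^2)^{1/2}}=\frac{\sin\theta}{x}.
\]
So \eqref{eq:cond} is the inequality $\kappa_1\le\kappa_2$. The ball $B^x$
tangent to $\ptl C$ along $\Ga_x$ has center $(0,z(x))$ and radius $R(x)$,
where
\begin{equation}
\label{eq:zR}
z=f+\frac{x}{f'},\quad R=\frac1{\kappa_2},\qquad
z'=\frac{f'(1+f'^2)-xf''}{f'^2},\quad R'=z'\cos\theta.
\end{equation}
Thus \eqref{eq:cond} holds on an interval if and only if $z$, or equivalently
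$R$, is non-decreasing there.

Let $\Sg_x$ be the part in $\{t\ge f(x)\}$ of the sphere with center
$(0,f-xf')$ and radius $x(1+f'^2)^{1/2}$. It lies in $C$ and is orthogonal to
$\ptl C$ and to $\ptl B^x$ along $\Ga_x$. It cuts off a bounded region $E_x$
from $C$, and a lens $L_x$ from $B^x$. Since $\theta(x)<\pi/2$, we have
$|L_x|<|B^x|/2$. The volume $|E_x|$ depends continuously on $x$ and tends to
infinity as $x\to b$.

\begin{lemma}
\label{lem:necessary}
If $E_x$ is an isoperimetric region, then \eqref{eq:cond} holds at $x$.
\end{lemma}

\begin{proof}
Let $A$ be the second fundamental form of $\Sg_x$, and $\II$ that of $\ptl C$.
The function $u=\escpr{N,e_1}$, with $e_1$ horizontal, has mean zero on
$\Sg_x$ and satisfies $\Delta u+|A|^2u=0$. Along $\Ga_x$ we have
$\ptl u/\ptl\nu=(\sin\theta/x)\,u=\kappa_2u$ and $\II(N,N)=\kappa_1$. The
second variation inequality \cite{sz} reads
\[
0\le\int_{\Sg_x}\big(|\nabla u|^2-|A|^2u^2\big)-\int_{\Ga_x}\II(N,N)\,u^2
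=(\kappa_2-\kappa_1)\int_{\Ga_x}u^2.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:balls}
Assume that $f'>0$ and \eqref{eq:cond} holds on $(x_1,b)$. Then there is
$x_2\in[x_1,b)$, with $x_2=0$ if $x_1=0$, such that for every $x\in(x_2,b)$:
\begin{enumerate}
\item[(i)] $B^x\subset C$, and the distance from the center of $B^x$ to
$\Ga_\xi$ is a non-decreasing function of $\xi\in[x,b)$.
\item[(ii)] The set $C^x=B^x\cup(C\cap\{t\ge f(x)\})$ is a convex body in
which a ball of radius $R(x)$ rolls freely.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi>x_1$ we have
\begin{equation}
\label{eq:dist}
\frac12\frac{d}{d\xi}\Big(\xi^2+\big(f(\xi)-z(x)\big)^2\Big)
=f'(\xi)\,\big(z(\xi)-z(x)\big).
\end{equation}
So the distance in (i) is non-increasing on $(x_1,x]$ and non-decreasing on
$[x,b)$. This proves (i) if $x_1=0$. In general, the lowest point of $B^x$ has
height $z-R=f(x)-x\tan(\theta/2)$, which tends to infinity as $x\to b$. This
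is clear if $b<\infty$. If $b=\infty$, it holds because $f(x)/x$ and
$\tan\theta(x)$ have the same limit in $(0,\infty]$. We choose $x_2$ so that
$B^x\subset\{t>f(x_1)\}$ for $x>x_2$, and (i) follows.

The body $C^x$ is generated by a convex $C^1$ function. Its associated
function $z$ is constant on $(0,x]$ and agrees with that of $f$ on $[x,b)$, so
it is non-decreasing. Applying \eqref{eq:dist} to $C^x$ we get
$B^\xi\subset C^x$ for all $\xi\ge x$. As $R(\xi)\ge R(x)$, each point of
$\ptl C^x$ lies in a ball of radius $R(x)$ contained in $C^x$. The set
$D=\{p:p+B_{R(x)}\subset C^x\}$ is closed and convex, and $D+B_{R(x)}$ is a
convex subset of $C^x$ containing $\ptl C^x$. Hence it equals $C^x$.
\end{proof}

For $x>x_2$ we split $C$ into $B^x$ and the two sets
\[
A_x^-=C\setminus C^x,\qquad A_x^+=C^x\setminus B^x,
\]
which lie below and above the hyperplane of $\Ga_x$. Observe that
\begin{equation}
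\label{eq:split}
E_x=A_x^-\cup L_x,\qquad P_C(E_x)=\hh^n(\Sg_x)=I_{R(x)}(|L_x|).
\end{equation}

\begin{lemma}
\label{lem:identify}
Under the hypotheses of Lemma~\ref{lem:balls}, let $x>x_2$. Let $L$ be a lens
of a ball $B'\subset C^x$ of radius $R(x)$, with $|L|=|L_x|$, and assume that
$E=A_x^-\cup L$ satisfies $P_C(E)=P_C(E_x)$. Then the relative boundary of $E$
is a spherical cap orthogonal to $\ptl C$. If $z$ is strictly increasing on
$(x_1,b)$, then $E=E_x$.
\end{lemma}

\begin{proof}
The inner cap $S$ of $L$ is part of the boundary of $E$ and has area $P_C(E)$.
So $E$ has no perimeter in $\intt C\setminus S$. No point of $\ptl S$ is
interior to $C$, since $S$ does not separate small balls around such a point.
Hence $\ptl S\subset\ptl C$. There $\ptl B'$ is tangent to $\ptl C$, and so
$S$ is orthogonal to $\ptl C$.

The outer cap $W$ of $L$ lies in $\ptl C^x$, since otherwise it would carry
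perimeter. If $z$ is strictly increasing, the part of $\ptl C$ above $\Ga_x$
has no open set of umbilical points, by \eqref{eq:zR}. Then $W$ is contained
in the outer cap of $L_x$. The two caps have the same area, and so $L=L_x$.
\end{proof}

The main result of this section now follows from Theorem~\ref{thm:rolling}.

\begin{theorem}
\label{thm:all}
Let $C\subset\rr^3$ be the unbounded convex body of revolution generated
by~$f$.
\begin{enumerate}
\item[(i)] Assume that $f'>0$ on $(0,b)$. All the regions $E_x$ are
isoperimetric if and only if \eqref{eq:cond} holds on $(0,b)$. In that case
the volumes $|E_x|$ cover $(0,\infty)$, and every isoperimetric region is
bounded by a spherical cap orthogonal to $\ptl C$. If moreover equality in
\eqref{eq:cond} holds on no interval, then $E_x$ is the only isoperimetric
region of its volume.
\item[(ii)] The regions $E_x$ are isoperimetric for all $x$ close to $b$ if
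and only if \eqref{eq:cond} holds for all $x$ close to $b$. In that case the
conclusions of $\mathrm{(i)}$ hold for all large volumes.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:necessary}. Assume that $f'>0$ and \eqref{eq:cond}
holds on $(x_1,b)$, with $x_1=0$ in case (i). Let $x>x_2$ and $R=R(x)$, and
take any $E\subset C$ with $|E|=|E_x|$. By \eqref{eq:split},
\[
|E\cap C^x|\ge|E|-|A_x^-|=|L_x|.
\]
By Lemma~\ref{lem:balls}, Theorem~\ref{thm:rolling} applies to $C^x$. Since
$|L_x|<|B_R|/2$, we get
\[
P_C(E)\ge P_{C^x}(E\cap C^x)
\ge I_R\big(\min\{|E\cap C^x|,|B_R|/2\}\big)\ge I_R(|L_x|)=P_C(E_x).
\]
So $E_x$ is isoperimetric.

If $E$ is isoperimetric too, all these inequalities are equalities. As $I_R$
is strictly increasing on $[0,|B_R|/2]$, we have $|E\cap C^x|=|L_x|$, and
hence $A_x^-\subset E$. By the equality case of Theorem~\ref{thm:rolling},
$E\cap C^x$ is a lens of a ball of radius $R$ in $C^x$. Now
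Lemma~\ref{lem:identify} describes $E$.

Finally, the volumes $|E_x|$, $x>x_2$, cover a half-line. In case (i) this
half-line is $(0,\infty)$, because $|E_x|\to 0$ as $x\to 0$.
\end{proof}

\begin{corollary}
\label{cor:quadrics}
Let $C\subset\rr^3$ be a solid paraboloid of revolution, or the convex body
bounded by one sheet of a two-sheeted hyperboloid of revolution. For every
$v>0$ there is exactly one isoperimetric region of volume $v$ in $C$, and it
is one of the regions $E_x$.
\end{corollary}

\begin{proof}
After a dilation, $f=cx^2$ or $f=c\,((1+x^2)^{1/2}-1)$ with $c>0$. In both
cases $xf''\le f'$, so \eqref{eq:cond} is strict for all $x>0$.
\end{proof}

\section{Large isoperimetric regions in convex bodies of revolution}
\label{sec:large}

In this section $n\ge 2$ is arbitrary and the asymptotic cone of $C$ is
non-degenerate. This means that $b=\infty$ and that $f'(x)$ has a finite limit
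$\tau>0$, so that $C_\infty=\{t\ge\tau|y|\}$. Theorem~\ref{thm:rolling} is no
longer available. However, large isoperimetric regions are close to $E_x$, and
the isoperimetric inequality in $B^x$ will be enough.

Put $\rho=(1+\tau^2)^{1/2}$. As $x\to\infty$, the sets $x^{-1}E_x$ converge to
$C_\infty\cap B_\rho$. The balls $x^{-1}B^x$ converge to the ball $B^\infty$
tangent to $\ptl C_\infty$ along the parallel
$\Ga_\infty=\ptl C_\infty\cap\ptl B_\rho$.

\begin{lemma}
\label{lem:close}
For large $x$ there are isoperimetric regions $E$ of volume $|E_x|$. As
$x\to\infty$, they all satisfy $|E\triangle E_x|=o(x^{n+1})$ and
$E\subset B_{\rho x+o(x)}$.
\end{lemma}

\begin{proof}
Existence and the first estimate are contained in Lemma~\ref{lem:lrv}. The
inclusion follows by a standard truncation argument. Let $v=|E|$ and
$\mu(r)=|E\setminus B_r|$, so that $\mu(r)=o(x^{n+1})$ for $r\ge\rho x$. For
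almost every such $r$,
\[
I_C(v)-2\mu'(r)=P_C(E\cap B_r)+P_C(E\setminus B_r)
\ge I_C(v-\mu)+c\,\mu^{n/(n+1)}.
\]
Since $I_C$ is concave and $I_C(v)\le P_C(E_x)=O(x^n)$, we have
$I_C(v)-I_C(v-\mu)=O(\mu/x)$. Hence $-2\mu'\ge(c/2)\,\mu^{n/(n+1)}$ for large
$x$. Integrating, we see that $\mu$ vanishes at $r=\rho x+o(x)$.
\end{proof}

\begin{theorem}
\label{thm:large}
Let $C\subset\rr^{n+1}$, $n\ge 2$, be a convex body of revolution generated by
$f$, with non-degenerate asymptotic cone. The regions $E_x$ are isoperimetric
for all large $x$ if and only if \eqref{eq:cond} holds for all large $x$. In
that case every isoperimetric region of large volume is bounded by a spherical
cap orthogonal to $\ptl C$. If moreover equality in \eqref{eq:cond} holds on
no interval far from the origin, the $E_x$ are the only isoperimetric regions
of large volume.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:necessary}. Assume that \eqref{eq:cond} holds for
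large $x$. Every large volume equals $|E_x|$ for some large $x$. Let $E$ be an
isoperimetric region of this volume, and write $R=R(x)$, $\theta=\theta(x)$
and
\[
u=|E\cap A_x^+|,\qquad w=|A_x^-\setminus E|.
\]
By \eqref{eq:split} we have $|E\cap B^x|=|L_x|-u+w$, and by
Lemma~\ref{lem:close} both $u$ and $w$ are $o(R^{n+1})$. The quotient
$|L_x|/|B^x|$ converges to a number in $(0,1/2)$. So there are constants
$c_1,c_2>0$ such that, for large $x$,
\begin{equation}
\label{eq:inball}
P(E;\intt B^x)\ge I_R(|L_x|-u+w)\ge P_C(E_x)-\frac{c_1u}{R}+\frac{c_2w}{R}.
\end{equation}

We now show that the perimeter of $E$ in $A_x^+$ compensates for the negative
term. Let $r$ be the distance to the center of $B^x$, let $\vartheta$ be the
polar angle measured there from the downward direction, and let $e_r$,
$e_\vartheta$ be the corresponding unit vector fields. Then
$\Ga_x=\{r=R,\ \vartheta=\theta\}$, and $\vartheta>\theta$ on $A_x^+$. Fix
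$\delta>0$ with $\delta<1/(2c_1)$ and $\arctan\tau+\delta<\pi/2$. The set
$B_\rho\cap\{t\ge\tau\}$ lies in the interior of $B^\infty$, except for
$\Ga_\infty$. So, by Lemma~\ref{lem:close}, the sets $x^{-1}(E\cap A_x^+)$ can
only accumulate on $\Ga_\infty$. Hence, for large $x$,
\[
E\cap A_x^+\subset\{R<r<2R,\ \theta<\vartheta<\theta+\delta\}.
\]
On this set the vector field $Y=(\vartheta-\theta)\,e_\vartheta$ satisfies
\[
|Y|\le\delta,\qquad
\divv Y=\frac{1+(n-1)(\vartheta-\theta)\cot\vartheta}{r}\ge\frac1{2R}.
\]

The boundary of $A_x^+$ is contained in $\ptl B^x\cup\ptl C$, and $Y$ is
tangent to $\ptl B^x$. At a point of $\ptl C$ above $\Ga_x$, let $T$ be the
upward unit tangent to the meridian. Then
$\escpr{e_\vartheta,\nu}=-\escpr{e_r,T}\le 0$ by Lemma~\ref{lem:balls}(i). So
the divergence theorem on $E\cap A_x^+$ gives
\[
\frac{u}{2R}\le\delta\,P(E;\intt A_x^+).
\]
Combining this with \eqref{eq:inball}, we obtain
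\[
P_C(E_x)\ge P_C(E)\ge P(E;\intt B^x)+P(E;\intt A_x^+)
\ge P_C(E_x)+\Big(\frac1{2\delta}-c_1\Big)\frac uR+\frac{c_2w}{R}.
\]
Therefore $u=w=0$ and equality holds throughout. In particular $E_x$ is
isoperimetric. Moreover $E\cap B^x$ is an isoperimetric region of volume
$|L_x|$ in $B^x$, hence a lens $L$, and $E=A_x^-\cup L$. The remaining
assertions follow from Lemma~\ref{lem:identify}.
\end{proof}

\begin{remark}
The right side of \eqref{eq:cond} tends to $\tau(1+\tau^2)$. So existence and
uniqueness of the caps as large isoperimetric boundaries hold as soon as
$\limsup_{x\to\infty}xf''(x)<\tau(1+\tau^2)$. This includes the case
$xf''\to 0$ of \cite[Thm.~5.5]{rv}. It also includes bodies that are not
conically bounded, such as those with $f(x)=\tau x-\sqrt x+\mathrm{const}$ for
large $x$.
\end{remark}

We finish by showing that conical boundedness alone does not force large
isoperimetric regions to be spherical caps. Thus some hypothesis on $f''$ has
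to be added to the statement of \cite[Thm.~5.5]{rv}, which we quote from the
arXiv version.

\begin{example}
\label{ex:counter}
The ratio $\lambda=\kappa_1/\kappa_2$ equals $x(\sin\theta)'/\sin\theta$. For
the hyperboloid generated by $(1+x^2)^{1/2}-1$ it is $(1+2x^2)^{-1}$. Let
$\beta\ge 0$ be a smooth function supported in the intervals $[k,k+k^{-3}]$,
where $k\ge k_0$ is an integer. We choose it so that
$\lambda=(1+2x^2)^{-1}+\beta$ is at most $2$, equals $2$ at a point $\xi_k$ of
each interval, and equals $1$ only on a discrete set. For large $k_0$, the
formulas
\[
\sin\theta(x)=\frac{x}{(1+2x^2)^{1/2}}\,
\exp\int_0^x\frac{\beta(\xi)}{\xi}\,d\xi,\qquad f'=\tan\theta,\qquad f(0)=0,
\]
define a smooth convex function with $\kappa_1/\kappa_2=\lambda$ and
$f'(x)=\tau-O(x^{-2})$ for some $\tau>0$. So $f(x)-\tau x$ converges, and $C$
is conically bounded.

The center of $\Sg_x$ descends as $x$ increases. Hence the normal velocity of
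the family $\Sg_x$ is least at the top of the cap, where it equals
\[
\frac{d}{dx}\Big(f-xf'+x(1+f'^2)^{1/2}\Big)
=\frac1{\cos\theta}\Big(1-\frac{\lambda\sin\theta}{1+\sin\theta}\Big)>0.
\]
So $|E_x|$ is strictly increasing. Let $E$ be an isoperimetric region of
volume $|E_{\xi_k}|$, with $k$ large. By Lemma~\ref{lem:necessary}, $E$ is
none of the regions $E_x$.

Suppose that the relative boundary of $E$ lies on a sphere and meets $\ptl C$
orthogonally along $\Ga$. By Lemma~\ref{lem:close}, this sphere rescaled by
$\xi_k^{-1}$ converges to $\ptl B_\rho$. So its normal $N$ is close to the
direction of the meridian along $\Ga$. Differentiating $\escpr{N,\nu}=0$ along
$\Ga$ shows that $N$ is a principal direction of $\ptl C$. Hence, at the
non-umbilical points of $\Ga$, the vector $N$ is tangent to the meridian and
the height $t|_\Ga$ is critical. The umbilical points occupy a discrete set of
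heights, so $t|_\Ga$ has no regular point. Thus $\Ga$ consists of parallels
and $E=E_x$ for some $x$, a contradiction. We conclude that, for large $k$, no
isoperimetric region of volume $|E_{\xi_k}|$ is bounded by a spherical cap.
\end{example}

\end{document}
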